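\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{defintro}{Definitions}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\DD}{\mathbb D}
\newcommand{\AC}{\mathbb A}
\newcommand{\Se}{\mathbb S}
\newcommand{\bH}{\mathbf H}
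\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\KZ}{\operatorname{KZ}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{Alvis--Curtis duality for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite complex reflection group $W$ and every parameter $c$, we
construct a bounded complex of parabolic induction--restriction functors on
category $\cO$ of the rational Cherednik algebra. Its terms are indexed by
cells of the orbit space of $W$. We prove that this complex is a shift of the
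Serre functor, and in particular a derived equivalence. When $W$ is real, it is
the square of the Alvis--Curtis complex, and we show that the latter is a
Ringel self-duality of $\cO$. We also obtain a bimodule resolution for the
Hecke algebra of $W$ and a family of intersection complexes on the orbit space
that have a single cohomology sheaf.
\end{abstract}

\tableofcontents

\section{Introduction}

Alvis \cite{Alv} and Curtis \cite{Cur} discovered that an alternating sum of
Harish-Chandra inductions and restrictions is an involution on the characters
of a finite reductive group. Deligne and Lusztig \cite{DL} realized this sum as
a complex modelled on the Coxeter complex, and Cabanes and Rickard \cite{CR}
showed that the complex is a derived equivalence. The same holds for
Iwahori--Hecke algebras by work of Linckelmann and Schroll \cite{LS}. For
$p$-adic groups, the corresponding complex computes the homological duality
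\cite{SS,BBK}.

Category $\cO$ of a rational Cherednik algebra \cite{GGOR} has all the
ingredients for such a duality, namely the induction and restriction functors
of Bezrukavnikov and Etingof \cite{BE}. However, it is defined for every
complex reflection group, and a non-real group has no Coxeter complex. The
obvious alternating sum fails to be invertible already for the cyclic group of
order three. This leaves two problems: to find a duality complex for non-real
groups, and to identify the resulting functor in terms of the homological
algebra of $\cO$. The second problem arises for real groups as well.

We solve both, uniformly in the group and the parameter. Let $W$ be a finite
complex reflection group acting on a vector space $\h$ of dimension $n$, and
let $\cO=\cO_c(W,\h)$. Cut $\h/W$ into conical cells, on each of which the
stabilizer is constant. A cell $\sigma$ determines an exact endofunctor
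$\Theta_\sigma$ of $\cO$: restrict to the stabilizer and induce back.

\begin{defintro}
We assemble these functors into
\begin{itemize}[itemsep=-2pt]
\item the \emph{duality complex}
$\DD=\bigoplus_\sigma\Theta_\sigma[-\dim\sigma]$, for arbitrary $W$
(Definition~\ref{def:D});
\item the \emph{Alvis--Curtis complex} $\AC$, for real $W$, which uses only the
faces of a chamber (Definition~\ref{def:A}).
\end{itemize}
\end{defintro}

\begin{thmintro}[Duality, Theorem~\ref{thm:duality}]
For all $W$ and $c$, the functor $\DD[2n]$ is the Serre functor of $D^b(\cO)$.
In particular, $\DD$ is an autoequivalence, and it is independent of the cells.
\end{thmintro}

\begin{thmintro}[The real case, Theorem~\ref{thm:real}]
Let $W$ be a finite Coxeter group of rank $n$. Then $\AC\circ\AC\cong\DD$, and
\[
\AC\,\Delta(\chi)[n]\cong\nabla(\chi\otimes\sgn)
\]
for every irreducible representation $\chi$ of $W$. Thus $\AC[n]$ is a square
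root of the Serre functor that takes projective objects to tilting objects, and
tilting objects to injective objects.
\end{thmintro}

\subsection{Approach via sheaves on the orbit space}

The Knizhnik--Zamolodchikov functor turns an object of $\cO$ into a local
system on $\h^{\reg}/W$. For projective objects $P$ and $Q$, consider the local
system of maps from $\KZ(P)$ to $\KZ(Q)$, and let $\cF_{P,Q}$ be its underived
direct image on $\h/W$. The stalk of this sheaf along $\sigma$ is
$\Hom(P,\Theta_\sigma Q)$. Hence $\Hom(P,\DD Q)$ computes its cohomology with
compact support. The top degree is given by Poincar\'e duality, and everything
depends on the following statement.

\begin{thmintro}[Vanishing, Theorem~\ref{thm:vanishing}]
We have $H^i_c(\h/W,\cF_{P,Q})=0$ for $i\ne2n$.
\end{thmintro}

The statement is false for general modules over the Hecke algebra
(Example~\ref{exa:trefoil}). We prove it by resolving $\cF_{P,Q}$ by
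holomorphic functions and Dunkl operators. This converts the topological
question into one about local cohomology of the Cherednik algebra, which the
Poincar\'e--Birkhoff--Witt theorem answers. The proof uses neither the
classification of reflection groups nor a Mackey formula.

\subsection{Earlier work}

The closest results that we know are in type $A$. For strict polynomial
functors, Touz\'e \cite{Tou} and Krause \cite{Kra} study Ringel duality as a
Koszul duality, and Krause proves that its square is the Serre functor. Dudas
and Jacon \cite{DJ} describe the effect of Alvis--Curtis duality on simple
modules of finite general linear groups. Serre functors for Cherednik algebras
are discussed by Mazorchuk and Stroppel \cite{MS}. A Ringel duality for
Cherednik algebras is constructed by homological duality in \cite{GGOR} and
studied by Losev \cite{Los17}. The relation between Serre functors and
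Deligne--Lusztig duality was put forward by Gaitsgory and Yom Din \cite{GY}.

For real $W$, the invertibility of $\AC$ alone can also be deduced from
Okuyama's homotopy equivalence for Hecke algebras, see \cite{Cab}. To our
knowledge, the complex $\DD$ for non-real groups is new, as are the
identifications of $\DD$ and $\AC$ for general $W$. We know of no place where
they were stated as formal conjectures. Among our tools, the de Rham complex of
Dunkl operators and its Euler homotopy appear in \cite{DO}, and Cherednik
algebras on complex manifolds in \cite{Eti17}. The cells used in the real case
form Petersen's two-sided Coxeter complex \cite{Pet}, which Kapranov and
Schechtman \cite{KS} use to describe perverse sheaves on $\h/W$.

We do not construct a square root of $\DD$ for non-real groups.

\section{Category \texorpdfstring{$\cO$}{O} and duality in rank one}

All complexes are cohomologically graded, and $V^*$ is the linear dual of $V$.

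\subsection{Recollections}

For a reflection $s\in W$, choose eigenvectors $\alpha_s\in\h^*$ and
$\alpha_s^\vee\in\h$ with nontrivial eigenvalue and
$\langle\alpha_s,\alpha_s^\vee\rangle=2$. Let $\lambda_s$ be the eigenvalue on
$\alpha_s$. Given a conjugation invariant function $c$ on the reflections, put
$k_s=2c_s/(1-\lambda_s)$. The rational Cherednik algebra $H$ is generated by
$\CC[\h]\rtimes W$ and commuting elements $y\in\h$, on which $W$ acts in the
usual way, subject to
\begin{equation}\label{eq:comm}
yf=fy+\partial_yf+\sum_s k_s\,\alpha_s(y)\,\frac{s(f)-f}{\alpha_s}\,s,
\qquad f\in\CC[\h].
\end{equation}
It is Noetherian of finite global dimension, and multiplication identifies it
with both $\CC[\h]\otimes\CC W\otimes S(\h)$ and
$S(\h)\otimes\CC W\otimes\CC[\h]$. It is graded, with $\h^*$ in degree $1$ and
$\h$ in degree $-1$. For dual bases $x_i,y_i$, this grading is induced by the
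commutator with the Euler element $\eu=\sum_ix_iy_i-\sum_sk_ss$.

Category $\cO$ consists of the $H$-modules that are finitely generated over
$\CC[\h]$ and locally nilpotent over $\h$. Its standard objects are
$\Delta(\chi)=\CC[\h]\otimes\chi$. On these, $\eu$ acts as the Euler vector
field plus a constant $a_\chi$. We put
\[
X=\h/W,\qquad U=\h^{\reg}/W,
\]
with the analytic topology, and write $\pi\colon\h\to X$ and $j\colon U\to X$
for the natural maps. For $b\in\h$, the stabilizer $W_b$ is a reflection group.
We write $H_b$ and $\cO_b$ for the Cherednik algebra and category $\cO$ of
$(W_b,\h)$ with the restricted parameter. The category $\cO_b$ is unchanged if
$\h$ is replaced by $\h/\h^{W_b}$.

We use the following published results.
\begin{enumerate}[label=(O\arabic*),leftmargin=12mm]
\item\label{O1} \cite[\S\S2--3]{GGOR} The category $\cO$ is a highest weight
category with finitely many simple objects. Each object is graded by the
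generalized eigenvalues of $\eu$, with finite-dimensional pieces. The
costandard object $\nabla(\chi)$ is the graded dual of a free $S(\h)$-module,
and has the same class in $K_0$ as $\Delta(\chi)$. The subcategory
$\cO^\Delta$ of objects with a standard filtration consists of the objects that
are free over $\CC[\h]$. It contains the projective objects.
\item\label{O2} \cite[\S5]{GGOR} Over $\h^{\reg}$, an object $M$ is an
equivariant vector bundle with flat connection. Its horizontal sections form a
local system $\KZ(M)$ on $U$, whose monodromy factors through the Hecke algebra
$\bH$. The functor $\KZ$ is exact and is fully faithful on projective objects.
It is represented by a projective object $P_{\KZ}$ with $\KZ(P_{\KZ})=\bH$.
The last assertion uses $\dim\bH=|W|$, see \cite{EtiBMR}.
\item\label{O3} \cite[\S3]{BE} There are exact functors
$\Res_b\colon\cO\to\cO_b$ and $\Ind_b\colon\cO_b\to\cO$, with $\Ind_b$ right
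adjoint to $\Res_b$. The completion of $H$ along the orbit $Wb$ is a matrix
algebra over the completion of $H_b$ at $0$. This Morita equivalence takes the
completion $\widehat N_{Wb}$ of $N\in\cO$ to the completion of $\Res_bN$ at
$0$. In the bases of standard objects, the two functors act on $K_0$ as
restriction and induction of group characters.
\item\label{O4} \cite[\S2]{Sha}, \cite{Los13} The functor $\Ind_b$ is also left
adjoint to $\Res_b$. Identify a small neighbourhood of $\pi(b)$ in $X$ with a
neighbourhood of $0$ in $\h/W_b$. Then $\KZ(\Res_bM)$ is naturally isomorphic
to the restriction of $\KZ(M)$.
\end{enumerate}
It follows that $\Res_b$ and $\Ind_b$ preserve projective objects. Also
$\Res_b$ preserves $\cO^\Delta$, since freeness can be checked after
completion. By \ref{O1}, the category $D^b(\cO)$ has a Serre functor $\Se$,
characterized by $\RHom(M,\Se N)\cong\RHom(N,M)^*$. It is the left derived
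functor of the Nakayama functor $\nu$, which is given on projective objects by
$\Hom(P,\nu Q)=\Hom(Q,P)^*$, see \cite{Hap}.

\subsection{Three homological lemmas}

The Koszul complex $F_i=H\otimes_{\CC W}(\Lambda^i\h\otimes\chi)$ is a
projective resolution of $\Delta(\chi)$. For every $H$-module $\cM$ it gives
\begin{equation}\label{eq:koszul}
\RHom_H(\Delta(\chi),\cM)=\Hom_W(\chi,\Lambda^\bullet\h^*\otimes\cM),
\qquad d=\sum_i dx_i\wedge y_i .
\end{equation}
The first lemma is known, see \cite{Eti12}.

\begin{lem}\label{lem:ext}
For $M,N\in\cO$ we have $\RHom_\cO(M,N)=\RHom_H(M,N)$.
\end{lem}
\begin{proof}
The standard objects generate $D^b(\cO)$, and so do the costandard objects. So
let $M$ be standard and $N$ costandard. Both sides are then concentrated in
degree zero, the right-hand side by \eqref{eq:koszul} and \ref{O1}. They agree
in that degree.
\end{proof}

\begin{lem}\label{lem:euler}
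Let $\cM$ be an $H$-module on which $\eu-a$ is bijective for every $a\in\CC$.
Then $\RHom_H(M,\cM)=0$ for all $M\in\cO$.
\end{lem}
\begin{proof}
We may take $M=\Delta(\chi)$. Grade its Koszul resolution by placing the
generators of $F_i$ in degree $a_\chi-i$. The formula
$\delta(f)=\eu\cdot f-\deg(f)f$, for homogeneous $f$, defines an $H$-linear
chain map. It induces zero on $\Delta(\chi)$, so it is null-homotopic. On the
$i$th term of \eqref{eq:koszul} it induces $\eu-a_\chi+i$, which is bijective.
A complex with a null-homotopic automorphism is acyclic.
\end{proof}

\begin{lem}\label{lem:formal}
For $M,N\in\cO$ and $b\in\h$ we have
$\RHom_H(M,\widehat N_{Wb})\cong\RHom_{\cO_b}(\Res_bM,\Res_bN)$.
\end{lem}
\begin{proof}
Put $M'=\Res_bM$ and $N'=\Res_bN$. The completed algebras are flat over the
original ones, so \ref{O3} identifies the left-hand side with
$\RHom_{H_b}(M',\widehat{N'}_0)$. Now $\widehat{N'}_0/N'$ is the product of the
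graded pieces of $N'$ modulo their direct sum. It therefore satisfies the
hypothesis of Lemma~\ref{lem:euler} for $H_b$. Conclude by
Lemma~\ref{lem:ext}.
\end{proof}

\subsection{Rank one}

Let $W$ be cyclic of order $r\ge2$, acting on $\h=\CC$, and let
$\Theta=\Ind_1\Res_1$. The Hecke algebra is generated by one invertible element
$T$. For projective objects $P,Q$ with monodromy representations $L,L'$, we
have
\[
\Hom(P,Q)=\Hom_{\bH}(L,L'),\qquad \Hom(P,\Theta Q)=\Hom_\CC(L,L').
\]

\begin{exa}\label{exa:two}
The two-term complex $\id\to\Theta$ acts on $K_0$ as the identity matrix minus
the all-ones matrix of size $r$. The determinant is $1-r$. So this complex is
not invertible when $r>2$.
\end{exa}

\begin{exa}\label{exa:three}
Cut $X=\CC$ into the origin, a ray, and the complement of the ray. This gives a
complex $\id\to\Theta\to\Theta$, which $\Hom(P,-Q)$ turns into
\[
\Hom_{\bH}(L,L')\longrightarrow\Hom_\CC(L,L')
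\xrightarrow{\ f\mapsto TfT^{-1}-f\ }\Hom_\CC(L,L').
\]
This is exact in the first two places. By the trace pairing, the last cokernel
is $\Hom_{\bH}(L',L)^*=\Hom(P,\nu Q)$. Hence the three-term complex is
$\Se[-2]$ for every $r$.
\end{exa}

The second example suggests using cells that fill the entire complex orbit
space. We now do so in every rank.

\section{The duality complex}

\subsection{Definition}

Stratify $X$ by the conjugacy classes of stabilizers. Let $\Sigma\subset\h$ be
the unit sphere of a $W$-invariant Hermitian form.

\begin{defi}
An \emph{admissible decomposition} of $X$ consists of the origin and the open
cones over the cells of a finite regular CW structure on $\Sigma/W$, such that
every stratum is a union of cells. We write $\sigma\le\tau$ if $\sigma$ lies in
the closure of $\tau$.
\end{defi}

Such decompositions exist by semialgebraic triangulation. Fix one, and orient
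its cells. A sheaf $\cF$ that is constant on the cells has stalks $\cF_\sigma$,
equal to its sections over the open stars, and generization maps
$\cF_\sigma\to\cF_\tau$ for $\sigma\le\tau$. Filtering by skeleta gives
\begin{equation}\label{eq:cellular}
R\Gamma_c(X,\cF)\simeq\bigoplus_\sigma\cF_\sigma[-\dim\sigma].
\end{equation}
The differential is the sum of the generization maps in codimension one,
weighted by the incidence numbers.

\begin{con}\label{con:theta}
For projective objects $P,Q\in\cO$, put
\[
\cF_{P,Q}=j_*\sHom(\KZ(P),\KZ(Q)),
\]
where $j_*$ is not derived. This sheaf is locally constant on strata. By
\ref{O4}, and by \ref{O2} for $W_b$, its stalks are
\begin{equation}\label{eq:stalk}
(\cF_{P,Q})_{\pi(b)}\cong\Hom_{\cO_b}(\Res_bP,\Res_bQ)
\cong\Hom(P,\Ind_b\Res_bQ),
\end{equation}
naturally in $P$ and $Q$.

For each cell $\sigma$, choose $b$ with $\pi(b)\in\sigma$ and put
$\Theta_\sigma=\Ind_b\Res_b$. The functor $M\mapsto\Hom(-,M)$ embeds $\cO$
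fully faithfully into the additive presheaves on its projective objects. So the
generization maps of the sheaves $\cF_{P,Q}$ define maps
$\Theta_\sigma Q\to\Theta_\tau Q$, natural in the projective object $Q$. Since
the functors are exact, these extend uniquely to natural transformations on all
of $\cO$. They compose strictly, because generization maps do.
\end{con}

\begin{defi}\label{def:D}
The \emph{duality complex} is the complex of exact functors
\[
\DD=\Bigl(\id\longrightarrow\bigoplus_{\dim\sigma=1}\Theta_\sigma
\longrightarrow\cdots\longrightarrow
\bigoplus_{\dim\sigma=2n}\Theta_\sigma\Bigr)
\]
in degrees $0,\dots,2n$. Its differential is given by the transformations of
Construction~\ref{con:theta}, weighted by the incidence numbers.
\end{defi}

\subsection{The duality theorem}

The following result is proved in \S\ref{sec:proof}.

\begin{thm}[Vanishing]\label{thm:vanishing}
For projective objects $P,Q\in\cO$ we have $H^i_c(X,\cF_{P,Q})=0$ unless
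$i=2n$.
\end{thm}

\begin{thm}[Duality]\label{thm:duality}
For every complex reflection group $W$ and every parameter $c$, there is an
isomorphism $\DD[2n]\cong\Se$ of functors on $D^b(\cO)$. For a projective
object $Q$, the complex $\DD Q[2n]$ is a projective resolution of the injective
object $\nu Q$.
\end{thm}
\begin{proof}
Let $P$ and $Q$ be projective. By \eqref{eq:cellular} and \eqref{eq:stalk}, the
complex $\Hom(P,\DD Q)$ computes $R\Gamma_c(X,\cF_{P,Q})$. The complement of
$U$ has real dimension at most $2n-2$. Poincar\'e duality on $U$ and \ref{O2}
therefore give natural isomorphisms
\[
H^{2n}_c(X,\cF_{P,Q})\cong H^{2n}_c(U,\cF_{P,Q})
\cong\Hom(\KZ(Q),\KZ(P))^*\cong\Hom(P,\nu Q).
\]
We obtain a natural chain map $\DD Q[2n]\to\nu Q$. It is a quasi-isomorphism by
Theorem~\ref{thm:vanishing}, and the terms of its source are projective.
Applying it termwise to bounded complexes of projective objects proves the
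theorem.
\end{proof}

For a cell $\sigma$, let $\bH_\sigma\subset\bH$ be the image of the group
algebra of its local fundamental group. It is defined after choosing a path to
the base point.

\begin{cor}
There is an exact sequence of $\bH$-bimodules
\[
0\to\bH\to\bigoplus_{\dim\sigma=1}\End_{\bH_\sigma}(\bH)\to\cdots\to
\bigoplus_{\dim\sigma=2n}\End_\CC(\bH)\to\bH^*\to0 .
\]
\end{cor}
\begin{proof}
Take $P=Q=P_{\KZ}$ in the preceding proof.
\end{proof}

\begin{cor}
For projective objects $P$ and $Q$, the shifted sheaf $\cF_{P,Q}[n]$ is the
intersection complex of the local system $\sHom(\KZ(P),\KZ(Q))$.
\end{cor}
\begin{proof}
By \ref{O4}, near $\pi(b)$ the sheaf $\cF_{P,Q}$ is the sheaf
$\cF_{\Res_bP,\Res_bQ}$ on $\h/W_b$. The latter is conic, so its costalk at $0$
is its cohomology with compact support. Theorem~\ref{thm:vanishing} for $W_b$
places this in degree $2n$. Thus both $\cF_{P,Q}[n]$ and its Verdier dual have
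stalks only in degree $-n$. This implies the support and cosupport conditions
for the intersection complex.
\end{proof}

\begin{exa}\label{exa:trefoil}
The hypothesis on $P$ and $Q$ matters. Let $W=S_3$ act on $\CC^2$, and take the
Hecke relation $(T-q)(T+1)=0$ with $q$ a primitive cube root of unity. The maps
between the two one-dimensional modules form a local system whose monodromy is
a primitive sixth root of unity. Its underived direct image is the extension by
zero. The space $U$ is homotopy equivalent to the trefoil complement, and the
monodromy is a root of the Alexander polynomial $t^2-t+1$. Hence this sheaf has
$H^3_c\ne0$.
\end{exa}

\section{Proof of the vanishing theorem}\label{sec:proof}

\subsection{The solution complex}

Let $\cA$ be the sheaf of holomorphic functions on $\h$. For $N\in\cO^\Delta$,
put
\[
N^{\an}=\pi_*(\cA\otimes_{\CC[\h]}N).
\]
Formula \eqref{eq:comm} makes sense for a holomorphic function $f$ on a
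$W$-stable open set, and it makes $N^{\an}$ a sheaf of $H$-modules on $X$. The
relations can be checked over $\h^{\reg}$, where the action comes from the flat
connection.

\begin{defi}
For $M,N\in\cO^\Delta$, choose a finite resolution $F_\bullet$ of $M$ by
finitely generated projective $H$-modules. The \emph{solution complex} is the
complex of sheaves $\cE(M,N)=\Hom_H(F_\bullet,N^{\an})$.
\end{defi}

Up to homotopy it is independent of the resolution. It takes short exact
sequences in either variable to exact triangles. Its stalk at $\pi(b)$ is
$\RHom_H(M,N^{\an}_{\pi(b)})$. We first compare convergent and formal
solutions.

\begin{lem}\label{lem:converge}
For $M,N\in\cO^\Delta$, Taylor expansion gives a quasi-isomorphism
\[
\RHom_H(M,N^{\an}_{\pi(b)})\longrightarrow\RHom_H(M,\widehat N_{Wb}).
\]
\end{lem}
\begin{proof}
We may assume that $M=\Delta(\chi)$ and $N=\Delta(\chi')$, and use
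\eqref{eq:koszul}. Put $V=\chi^*\otimes\Lambda^\bullet\h^*\otimes\chi'$. Write
$\rho$ for the action of $W$ on the first two factors and $\rho'$ for the
action on the last. A cochain is a $W$-invariant $V$-valued germ $F$ along
$Wb$, convergent or formal. Equivalently, it is a $W_b$-invariant germ at $b$.

Invariance gives $F\circ s^{-1}=\rho(s)^{-1}\rho'(s)^{-1}F$. Substituting this
into \eqref{eq:comm}, we find
\[
dF=d_{\mathrm{dR}}F+\sum_s\frac{d\alpha_s}{\alpha_s}\wedge C_sF,
\qquad C_s=k_s\bigl(\rho(s)^{-1}-\rho'(s)\bigr).
\]
Let $v$ be the Euler vector field centred at $b$, whose value at $x$ is $x-b$.
Contraction $\iota_v$ preserves $W_b$-invariant germs. The operator
$D=d\iota_v+\iota_vd$ is
\[
D=\mathrm{Lie}_v+\sum_s\Bigl(\frac{\alpha_s(v)}{\alpha_s}\,C_s
+\frac{d\alpha_s}{\alpha_s}\wedge(C_s\iota_v-\iota_vC_s)\Bigr).
\]
Here $C_s\iota_v-\iota_vC_s=k_s\,\iota_{s^{-1}v-v}\,\rho(s)^{-1}$, and
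$s^{-1}v-v$ is a constant multiple of $\alpha_s(v)\alpha_s^\vee$. The function
$\alpha_s(v)/\alpha_s$ equals $1$ if $s$ fixes $b$, and is holomorphic at $b$
otherwise. Consequently
\[
D=\partial_v+A(x)
\]
for a holomorphic germ $A$ with values in $\End(V)$.

We claim that $D$ is bijective on formal cochains modulo convergent ones.
Expand all germs into homogeneous terms at $b$. The operator $D$ preserves the
order of vanishing, and acts on leading terms of degree $m$ by $m+A_0$. This is
invertible for large $m$, also on the finite-dimensional subspace of invariant
polynomials. So every formal cochain is in the image of $D$ up to a polynomial.

Now suppose that $G=DF$ converges. For large $m$ we have
\[
F_m=(m+A_0)^{-1}\Bigl(G_m-\sum_{l=1}^mA_lF_{m-l}\Bigr).
\]
Use supremum norms on the unit ball about $b$. Choose $K$ and $R$ with
$\|A_l\|,\|G_l\|\le KR^l$ for all $l$. Choose $m_0\ge4K$ with
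$\|(m+A_0)^{-1}\|\le2/m$ for $m\ge m_0$, and then $K'\ge1$ with
$\|F_m\|\le K'(2R)^m$ for $m<m_0$. For $m\ge m_0$, induction gives
\[
\|F_m\|\le\frac2m\,(K+KK')(2R)^m\le K'(2R)^m .
\]
Hence $F$ converges, and the claim follows. Since $D$ is null-homotopic, the
quotient complex is acyclic.
\end{proof}

\begin{prop}\label{prop:solution}
If $P$ and $Q$ are projective, then $\cE(P,Q)\simeq\cF_{P,Q}$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:converge} and~\ref{lem:formal}, the stalk of the $i$th
cohomology sheaf at $\pi(b)$ is $\Ext^i_{\cO_b}(\Res_bP,\Res_bQ)$. This
vanishes for $i>0$, since $\Res_bP$ is projective. So $\cE(P,Q)$ is
quasi-isomorphic to the sheaf $\Hom_H(P,Q^{\an})$.

Over $U$, a section of this sheaf is an equivariant horizontal map of vector
bundles, that is, a section of $\sHom(\KZ(P),\KZ(Q))$. Restriction to $U$
therefore defines a map $\Hom_H(P,Q^{\an})\to\cF_{P,Q}$. It is injective,
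because $Q$ is free over $\CC[\h]$ and $\h^{\reg}$ is dense. By
\eqref{eq:stalk}, the stalks of source and target have the same finite
dimension.
\end{proof}

\subsection{Compact support and local cohomology}

By Serre duality \cite{Ser}, we have $H^i_c(\h,\cA)=0$ for $i\ne n$, and
$H^n_c(\h,\cA)$ is the continuous dual of the space of entire $n$-forms. The
algebraic local cohomology $E=H^n_{\{0\}}(\CC[\h])$ embeds into it by the
residue pairing. The image consists of the functionals that depend on finitely
many Taylor coefficients at $0$.

For $N\in\cO^\Delta$, consider the $H$-module
\[
\Gamma(N)=H^n_c(X,N^{\an})=H^n_c(\h,\cA)\otimes_{\CC[\h]}N .
\]
The other cohomology groups with compact support vanish, so
\begin{equation}\label{eq:compact}
R\Gamma_c(X,\cE(M,N))\simeq\RHom_H(M,\Gamma(N))[-n].
\end{equation}

We need the $H$-module structure on the algebraic counterpart of $\Gamma(N)$.
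Let $f_1,\dots,f_n$ generate $\CC[\h]^W$. Their only common zero is the origin.
Commutation with an invariant polynomial is locally nilpotent on $H$, by
\eqref{eq:comm}. So every product of the $f_i$ generates a two-sided Ore set,
and we can form the \v Cech complex of bimodules
\[
\check C=\Bigl(H\to\bigoplus_iH[f_i^{-1}]\to\cdots\to
H[(f_1\cdots f_n)^{-1}]\Bigr).
\]
Its terms are flat on both sides. Since $H$ is free over $\CC[\h]$ on both
sides, its only cohomology is in degree $n$, and equals
\begin{equation}\label{eq:B}
\cB\cong E\otimes_{\CC[\h]}H\cong H\otimes_{\CC[\h]}E .
\end{equation}
For $N\in\cO^\Delta$, the complex $\check C\otimes_HN$ also has cohomology only
in degree $n$. We obtain an $H$-module
\[
\Gamma_0(N)=E\otimes_{\CC[\h]}N\simeq\cB\otimes^L_HN .
\]

\begin{lem}\label{lem:algebraic}
For $M,N\in\cO^\Delta$ we have
$\RHom_H(M,\Gamma_0(N))\simeq\RHom_H(M,\Gamma(N))$.
\end{lem}
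\begin{proof}
The complex of sheaves of $H$-modules $\check C\otimes_HN^{\an}$ maps to
$N^{\an}$. Its only cohomology sheaf is the skyscraper $\Gamma_0(N)$ at the
origin, in degree $n$. Applying $H^n_c$ shows that the inclusion
$\Gamma_0(N)\subset\Gamma(N)$ is $H$-linear.

By Lemma~\ref{lem:euler}, it suffices to show that every operator $\eu-a$ is
bijective on $\Gamma(N)/\Gamma_0(N)$. This property passes to extensions, so
let $N$ be standard. Then $\eu$ acts on $N^{\an}$ as the Euler vector field
plus a constant. Up to sign, $\eu-a$ is thus the transpose of an operator on
entire forms that multiplies the Taylor term of degree $m$ by $m+a'$, for a
constant $a'$. Choose $m_0>|a'|$. This operator is a topological automorphism
of the space of forms vanishing to order at least $m_0$. The transposes of it
and of its inverse preserve the functionals that depend on finitely many
coefficients. The remaining summand of the dual space is finite-dimensional and
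lies in $\Gamma_0(N)$. This proves bijectivity on the quotient.
\end{proof}

\begin{prop}\label{prop:algebraic}
Let $M\in\cO^\Delta$ and let $Q\in\cO$ be projective. Then
$\Ext^i_H(M,\Gamma_0(Q))=0$ unless $i=n$.
\end{prop}
\begin{proof}
We may take $M=\Delta(\chi)$. By the second description in \eqref{eq:B}, we
have $\cB\cong S(\h)\otimes\CC W\otimes E$. In particular, $\cB$ is free as a
left $S(\h)$-module. So \eqref{eq:koszul} gives
\[
\RHom_H(\Delta(\chi),\cB)\simeq Y[-n],\qquad
Y=\Hom_W(\chi,\Lambda^n\h^*\otimes\cB/\h\cB).
\]
Here $Y$ is a graded right $H$-module. Over $\CC[\h]$, it is a finite direct
sum of shifted copies of $E$. Its graded dual $Y^\vee$ is therefore a graded
left $H$-module that is free of finite rank over $\CC[\h]$. The degrees of
$Y^\vee$ are bounded below, so $\h$ acts locally nilpotently. Hence
$Y^\vee\in\cO$.

Since $\Delta(\chi)$ has a finite resolution by finitely generated projective
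modules,
\[
\RHom_H(\Delta(\chi),\Gamma_0(Q))
\simeq\RHom_H(\Delta(\chi),\cB)\otimes^L_HQ\simeq Y\otimes^L_HQ\,[-n].
\]
Resolve $Q$ by finitely generated graded free $H$-modules, using the grading of
\ref{O1}. This identifies the graded dual of $\Tor^H_i(Y,Q)$ with
$\Ext^i_H(Q,Y^\vee)$. By Lemma~\ref{lem:ext} and the projectivity of $Q$, the
latter vanishes for $i>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Proposition~\ref{prop:solution}, formula \eqref{eq:compact} and
Lemma~\ref{lem:algebraic} give
\[
H^i_c(X,\cF_{P,Q})\cong\Ext_H^{i-n}(P,\Gamma_0(Q)).
\]
By Proposition~\ref{prop:algebraic}, this is zero unless $i=2n$.
\end{proof}

\section{Coxeter groups}

Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on
$\h=\h_\RR\oplus i\h_\RR$. Let $C\subset\h_\RR$ be the open fundamental
chamber. For $I\subset S$, let $C_I$ be its open face with stabilizer $W_I$.
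This face has dimension $n-|I|$.

\subsection{The Alvis--Curtis complex}

Consider the images in $X$ of the sets $F+iF'$, where $F$ and $F'$ are faces of
the real reflection arrangement. The closure of each such set is a simplicial
cone that maps injectively to $X$, and the stabilizer is constant on $F+iF'$.
So these images form an admissible decomposition, the cone over the two-sided
Coxeter complex \cite{Pet,KS}. We use this decomposition from now on.

A cell has \emph{type} $(I,J)$ if $F$ is conjugate to $C_I$ and $F'$ is
conjugate to $C_J$. Its rays are labelled by
$(S\setminus I)\sqcup(S\setminus J)$. We orient all cells using a fixed order
on $S\sqcup S$, with the first copy preceding the second.

\begin{defi}\label{def:A}
Write $\Theta_I$ for the functor attached to the cell $\pi(C_I)$. The
\emph{Alvis--Curtis complex} is the total complex of the cube
$I\mapsto\Theta_I$,
\[
\AC=\bigoplus_{I\subset S}\Theta_I\,[-|S\setminus I|].
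\]
\end{defi}

\begin{thm}\label{thm:real}
Let $W$ be a finite Coxeter group and let $c$ be arbitrary.
\begin{enumerate}[label=(\arabic*)]
\item There is an isomorphism of complexes of functors $\AC\circ\AC\cong\DD$.
Hence $\AC$ is an autoequivalence of $D^b(\cO)$, and $(\AC[n])^2\cong\Se$.
\item We have $\AC\,\Delta(\chi)[n]\cong\nabla(\chi\otimes\sgn)$ for every
irreducible representation $\chi$ of $W$.
\item The functor $\AC[n]$ takes projective objects to tilting objects, and
tilting objects to injective objects.
\end{enumerate}
\end{thm}

\subsection{Proof of the square root property}

We prove part (1). Let $P$ and $Q$ be projective. Let $L$ and $L'$ be the
fibres of $\KZ(P)$ and $\KZ(Q)$ at a base point in $\pi(C)$. We describe
$\Hom(P,\DD Q)$ and $\Hom(P,\AC\AC Q)$ by the same equations.

\medskip\noindent\emph{The cellular side.}
The open cells are $e_w=\pi(C+iw^{-1}C)$, for $w\in W$. The tube $C+i\h_\RR$ is
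a contractible subset of $\h^{\reg}$ that maps injectively to $U$. We use it to
identify the stalk of $\cF_{P,Q}$ on each $e_w$ with $\Hom_\CC(L,L')$.

There are two kinds of cells of codimension one, and both lie in $U$. A cell of
type $(\emptyset,\{t\})$ separates $e_w$ from $e_{tw}$ and lies in the image of
the tube. A cell of type $(\{s\},\emptyset)$ separates $e_w$ from $e_{ws}$. In
the second case, label the two sides so that $ws>w$. The cell is then
$\pi(C_{\{s\}}+iw^{-1}C)$, and the simple root of $s$ is positive on $w^{-1}C$.
So crossing it from $e_{ws}$ to $e_w$ describes the standard braid generator
attached to $s$, with an orientation that is independent of $w$ and $s$.

Let $T_s$ be the monodromy of this loop. The $T_s$ generate $\bH$ and satisfy
the braid relations and quadratic relations. Their products $T_w$ along reduced
words form a basis of invertible elements. We write $\bH_I$ for the subalgebra
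generated by the $T_s$ with $s\in I$.

Each open cell has exactly one face of type $(I,J)$. A section of a local
system on a manifold extends uniquely across a subcomplex of codimension at
least two. Hence a section of $\cF_{P,Q}$ over an open star is the same as a
family of sections on its open cells that match across its cells of codimension
one. It follows that
\[
\bigoplus_{\sigma\text{ of type }(I,J)}(\cF_{P,Q})_\sigma
\]
is the space of families $(f_w)_{w\in W}$ in $\Hom_\CC(L,L')$ satisfying
\begin{equation}\label{eq:match}
f_{tw}=f_w\quad(t\in J),\qquad
f_{ws}=T_s^{-1}f_wT_s\quad(s\in I,\ ws>w).
\end{equation}
As $I$ and $J$ shrink, the generization maps are the inclusions between these
spaces.

\medskip\noindent\emph{The algebraic side.}
By \eqref{eq:stalk}, we have $\Hom(P,\Theta_JQ)=\Hom_{\bH_J}(L,L')$. Taking
$P=P_{\KZ}$ shows that the projective object $\Theta_JQ$ has monodromy
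representation $\Hom_{\bH_J}(\bH,L')$. Therefore
\[
\Hom(P,\Theta_I\Theta_JQ)=\Hom_{\bH_I}\bigl(L,\Hom_{\bH_J}(\bH,L')\bigr).
\]
This is the space of $(\bH_J,\bH_I)$-bimodule maps
$\varphi\colon\bH\to\Hom_\CC(L,L')$. The maps in the cube are again the
inclusions.

By the quadratic relations, a linear map $\varphi$ is such a bimodule map if
and only if
\[
\varphi(T_{tw})=T_t\varphi(T_w)\quad(t\in J,\ tw>w),\qquad
\varphi(T_{ws})=\varphi(T_w)T_s\quad(s\in I,\ ws>w).
\]
The substitution $f_w=T_w^{-1}\varphi(T_w)$ turns these equations into
\eqref{eq:match}. It does not depend on $I$ and $J$, and it is natural in $P$
and $Q$. So the two cubes are isomorphic. With our orientations, the incidence
numbers are the signs of the total complex.

We obtain $\AC\AC Q\cong\DD Q$, naturally in the projective object $Q$. By
exactness, the isomorphism extends to $\cO$. The remaining assertions of (1)
follow from Theorem~\ref{thm:duality}, since a functor whose square is an
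equivalence is an equivalence. \qed

\subsection{Proof of Ringel self-duality}

We prove parts (2) and (3). Let $M,N\in\cO^\Delta$ and $b\in C_I$. By
adjunction,
\[
\RHom(M,\Theta_IN)=\RHom_{\cO_b}(\Res_bM,\Res_bN).
\]
The object $\Res_bM$ has a standard filtration. Apply Lemma~\ref{lem:ext} and
\eqref{eq:koszul} to the reflection representation of $W_I$, which has
dimension $|I|$. This shows that the displayed complex lies in degrees at most
$|I|$. Hence $\RHom(M,\AC N)$ lies in degrees at most $n$.

By part (1),
\[
\RHom(M,\AC N)\cong\RHom(\AC M,\Se N)[-2n]\cong\RHom(N,\AC M)^*[-2n].
\]
The previous bound, with $M$ and $N$ exchanged, places the right-hand side in
degrees at least $n$. Thus $\RHom(M,\AC N[n])$ is concentrated in degree zero.

Taking $M$ projective shows that $\AC N[n]$ lies in $\cO$. Taking $M$ standard
then shows that it has a costandard filtration. Solomon's identity \cite{Sol}
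states that
\[
\sum_{I\subset S}(-1)^{|I|}\Ind_{W_I}^W\Res^W_{W_I}\chi=\chi\otimes\sgn .
\]
Together with \ref{O1} and \ref{O3}, it shows that $\AC\,\Delta(\chi)[n]$ has
the class of $\nabla(\chi\otimes\sgn)$ in $K_0$. The costandard classes form a
basis, so the filtration has exactly one step. This proves (2).

The equivalence $\AC[n]$ now restricts to an equivalence of exact categories
from $\cO^\Delta$ to the category $\cO^\nabla$ of objects with a costandard
filtration. The projective and injective objects of $\cO^\Delta$ are the
projective and tilting objects of $\cO$, respectively. Those of $\cO^\nabla$
are the tilting and injective objects of $\cO$, respectively. This proves (3).
\qed

\begin{rem}
In particular, every tilting object $T$ has a projective resolution
\[
0\to Q\to\bigoplus_{|I|=n-1}\Theta_IQ\to\cdots\to\Theta_\emptyset Q\to T\to0
\]
for a suitable projective object $Q$. The same complex, applied to $T$, is a
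resolution of the injective object $\nu Q$ by tilting objects.
\end{rem}

\end{document}
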